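\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hb}{H^{\bullet}}
\newcommand{\inu}{\in_u}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\pend}{pend}
\DeclareMathOperator{\Frag}{Frag}
\DeclareMathOperator{\frag}{frag}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\BP}{BP}

\begin{document}

\title{Short proofs for pendant appearances and components in random graphs from structured classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
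\maketitle

\begin{abstract}
For a random graph from a structured class, McDiarmid determined the typical number of pendant appearances of a fixed graph and the limiting distribution of the small components. We give short proofs of both theorems, each built on one counting identity. The second theorem no longer relies on the connectivity theorem of Chapuy and Perarnau. We also correct a claim about the uniformity of a constant in the first.
\end{abstract}

\section{Introduction and statement of results}
\label{sec.intro}

Let $\cA$ be a class of graphs, for example the graphs which embed in a fixed surface. All classes here are closed under isomorphism. Write $\cA_n$ for the set of members of $\cA$ with vertex set $[n]$, and $R_n\inu\cA$ for a uniformly random element of $\cA_n$.

McDiarmid~\cite{M} proved two general theorems about $R_n$. The Pendant Appearances Theorem says how many copies of a given connected graph hang from $R_n$ by a bridge. His theorem on components uses this to find the limiting distribution of what lies outside the largest component. We give simpler proofs of both, under the original hypotheses. The only result that these proofs quote is the method of moments for the Poisson distribution.

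The theorems are stated in Sections~\ref{subsec.pend} and~\ref{subsec.comps}, and Section~\ref{subsec.rel} compares our arguments with earlier ones. The proofs occupy Sections~\ref{sec.pend} and~\ref{sec.comps}, and we finish with some remarks in Section~\ref{sec.concl}.

We denote by $\rho_\cA$ or $\rho(\cA)$ the radius of convergence of the exponential generating function (egf) $\sum_n|\cA_n|x^n/n!$. The class \emph{has a growth constant} if $(|\cA_n|/n!)^{1/n}$ tends to a finite positive limit, which is then $1/\rho_\cA$. A graph $G$ has $v(G)$ vertices and $\aut G$ automorphisms. Events of probability $1-e^{-\Omega(n)}$ are said to hold \emph{with very high probability} (wvhp).

\subsection{Pendant appearances in $R_n$}
\label{subsec.pend}

Let $\Hb$ be a connected graph $H$ with a root vertex, and let $\aut\Hb$ count the automorphisms which fix the root. A \emph{pendant appearance} of $\Hb$ in $G$ is a set $W\subseteq V(G)$ such that exactly one edge leaves $W$, and $G[W]$, rooted at its end of this \emph{link edge}, is isomorphic to $\Hb$. The number of such sets is $\pend(G,\Hb)$.

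To \emph{attach $k$ copies} of $\Hb$ to $G$, take $k$ new disjoint copies and join each root by an edge to some vertex of $G$. The reverse operation \emph{detaches $k$ copies}. Following~\cite{M}, call $\Hb$ \emph{weakly attachable} to $\cA$, with constant $\delta>0$, if some class $\cB\supseteq\cA$ with $\rho_\cB=\rho_\cA$ has this property: for all large $n$, attaching at most $\delta n$ copies of $\Hb$ to a graph in $\cA_n$ always gives a graph in $\cB$. Define \emph{weakly detachable} in the same way. If attaching (detaching) one copy never takes us out of $\cA$, then $\Hb$ is \emph{attachable} (\emph{detachable}). In that case the weak property holds with $\cB=\cA$ and any $\delta$.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{M}}]\label{thm.pend}
Suppose that $\rho=\rho_\cA$ is finite and positive, and let $\Hb$ be a rooted connected graph with $h$ vertices. Given $0<\eps<1$ and $\delta>0$, put
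\[
\alpha=\frac{\rho^h}{\aut\Hb},\qquad
c=\min\Big\{\delta,\frac{\eps\alpha}{8h}\Big\},\qquad
\nu=\rho\big((1+\eps/2)^c-1\big)>0 .
\]
\begin{itemize}
\item[(a)] When $\Hb$ is weakly attachable to $\cA$ with constant $\delta$, the class
\[ \cA^-=\{G\in\cA:\pend(G,\Hb)\le(1-\eps)\,\alpha\,v(G)\} \]
has radius of convergence at least $\rho+\nu$.
\item[(b)] When $\Hb$ is weakly detachable from $\cA$ with constant $\delta$, the class
\[ \cA^+=\{G\in\cA:\pend(G,\Hb)\ge(1+\eps)\,\alpha\,v(G)\} \]
has radius of convergence at least $\rho+\nu$.
\end{itemize}
\end{theorem}

This differs from the statement in~\cite{M} at one point. There $\nu$ is said to depend only on $\rho$, $\Hb$ and $\eps$. Theorem~\ref{thm.pend} gives this for attachable or detachable graphs, on taking $\delta=1$. Under the weak hypotheses, however, the value of $\nu$ in the proof in~\cite{M} also depends on $\delta$, and an example in Section~\ref{sec.concl} shows that both parts are false without this dependence.

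If $\cA$ has a growth constant and $\rho_\cX>\rho_\cA$, then $|\cX_n|/|\cA_n|$ is exponentially small. So Theorem~\ref{thm.pend} has the following immediate consequence.

\begin{corollary}\label{cor.gc}
With the notation above, suppose that $\cA$ has a growth constant and $R_n\inu\cA$. Then wvhp $\pend(R_n,\Hb)>(1-\eps)\alpha n$ in case (a), and wvhp $\pend(R_n,\Hb)<(1+\eps)\alpha n$ in case (b).
\end{corollary}

\subsection{Components of $R_n$}
\label{subsec.comps}

We begin with the definitions.
\medskip

\noindent\emph{Adding and deleting bridges}

The class $\cA$ is \emph{bridge-addable} if it is closed under adding an edge between two different components. A connected graph $H$ is \emph{bridge-deletable} in $\cA$ if $\cA$ is closed under deleting the link edge of a pendant appearance of $H$, with any root. An unrooted graph $H$ is weakly attachable, or weakly detachable, if each of its rootings is.
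\medskip

\noindent\emph{The fragment}

Remove a largest component from $G$, and let $\frag(G)$ be the number of vertices left. For a class $\cC$ of connected graphs, the remaining components which lie in $\cC$ form the unlabelled graph $\Frag(G,\cC)$. We write $\kappa(G,H)$ for the number of components of $G$ isomorphic to $H$.
\medskip

\noindent\emph{The Boltzmann Poisson distribution \cite{M09}}

Given $\rho>0$, let $\mu(H)=\rho^{v(H)}/\aut H$. An unlabelled graph $H$ has $v(H)!/\aut H$ labellings, so the egf of $\cC$ satisfies $C(\rho)=\sum_H\mu(H)$, where $H$ runs over the unlabelled graphs in $\cC$. When this sum is finite, $\BP(\cC,\rho)$ is the random finite unlabelled graph $R$, with all components in $\cC$, for which the counts $\kappa(R,H)$ are independent Poisson variables with means $\mu(H)$.

\begin{theorem}[{\cite[Theorem 1.4]{M}}]\label{thm.comps}
Suppose that $\cA$ is bridge-addable and has a growth constant, and let $\rho=\rho_\cA$ and $R_n\inu\cA$. Let $\cC$ be a non-empty class of connected graphs, with egf $C(x)$, all of whose members are bridge-deletable in $\cA$, weakly attachable to $\cA$ and weakly detachable from $\cA$. Then $0<C(\rho)\le\frac12$, and the total variation distance between $\Frag(R_n,\cC)$ and $\BP(\cC,\rho)$ tends to $0$ as $n\to\infty$.
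\end{theorem}

For applications to addable minor-closed classes and to graphs on surfaces, see~\cite{M}.

\subsection{Related work}
\label{subsec.rel}

We know of no proofs of these theorems in this generality other than those in~\cite{M}.

McDiarmid, Steger and Welsh~\cite{MSW05,MSW06} proved the first Pendant Appearances Theorem by attaching linearly many copies of $\Hb$, much in the spirit of Kesten's pattern theorem~\cite{Kesten}. The sharp constant, and the use of detaching for the upper tail, are due to McDiarmid~\cite{M}. We keep this strategy. The saving is that both tails are read off from one identity, and all overlaps are handled by one observation.

The larger saving is in Theorem~\ref{thm.comps}. The idea of trading pendant appearances for components again comes from~\cite{M}. There it is used to compare point probabilities. This means changing several bridges at once, tracking the appearances created or destroyed, and avoiding unwanted small components, and the proof runs through six lemmas. We apply the idea to factorial moments, where changing a single bridge is an exact bijection and none of this bookkeeping arises. Factorial moments were used for components in~\cite{MSW06,M09} and~\cite[Section 6]{M13}. There they are evaluated using \emph{smoothness}, that is, convergence of $n|\cA_{n-1}|/|\cA_n|$, which may fail under the present hypotheses. See~\cite{M22} for more on that approach, and~\cite{Stufler} for an approach through Gibbs partitions.

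Finally, the bound $C(\rho)\le\frac12$ is deduced in~\cite{M} from a substantial theorem of Chapuy and Perarnau~\cite{CP}: in any bridge-addable class, $R_n$ is connected with probability at least $e^{-1/2}+o(1)$. We prove the bound directly. The last step is an inequality form of the dissymmetry relation between rooted and unrooted trees. This device also appears in~\cite{CP} (Lemma 14 of the arXiv version).

\section{Proofs for pendant appearances}
\label{sec.pend}

In this section an \emph{appearance} is a pendant appearance of $\Hb$. Appearances $W$ and $W'$ in $G$ \emph{touch} if $G[W\cup W']$ is connected, that is, if they meet or are joined by an edge.

\begin{lemma}\label{lem.touch}
An appearance touches at most $4h$ appearances, itself included.
\end{lemma}

\begin{proof}
Suppose that $W$ touches $W'\ne W$. As $|W|=|W'|$, both are proper subsets of $W\cup W'$. The connected graph $G[W\cup W']$ must therefore contain both link edges, so no edge leaves it. Thus the component containing $W$ has at most $2h$ vertices. It has fewer than $2h$ bridges, and each is the link edge of at most two appearances.
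\end{proof}

A \emph{$k$-list} in $G$ is a sequence of $k$ appearances, no two of which touch. Deleting the vertices of a $k$-list is the same as detaching $k$ copies of $\Hb$. For a class $\cX$, let $L_k(G,\cX)$ be the number of $k$-lists in $G$ whose deletion leaves a graph in $\cX$, and let
\[ w_n(\cX)=|\cX_n|\,\rho^n/n!\,. \]

\begin{lemma}\label{lem.count}
For any class $\cX$, if $m=n+hk$ then, summing over all graphs $G$ on~$[m]$,
\begin{equation}\label{eq.count}
\frac{\rho^m}{m!}\sum_G L_k(G,\cX)=(\alpha n)^k\,w_n(\cX).
\end{equation}
\end{lemma}

\begin{proof}
To specify $G$ together with the list, first choose a sequence of $k$ disjoint copies of $\Hb$ with vertices in $[m]$. This can be done in $m!/(n!\,(\aut\Hb)^k)$ ways. Then choose a graph in $\cX$ on the other $n$ vertices, and a neighbour in it for each root, in $|\cX_n|\,n^k$ ways. Multiplying the product by $\rho^m/m!$ gives~\eqref{eq.count}.
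\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pend}]
In either part, let $\cB$ be the class supplied by the hypothesis. Let $n$ be large and $k=\lfloor cn\rfloor$, so that $k\le\delta n$ and $4hk\le\eps\alpha n/2$.

(a) Let $G$ be a graph on $[n+hk]$ with a $k$-list whose deletion leaves a graph in $\cA^-$. Then $G\in\cB$. Any appearance in $G$ which touches no member of the list survives the deletion, so by Lemma~\ref{lem.touch}
\[ \pend(G,\Hb)\le(1-\eps)\alpha n+4hk\le(1-\eps/2)\alpha n . \]
Hence $L_k(G,\cA^-)\le((1-\eps/2)\alpha n)^k$, and~\eqref{eq.count} with $\cX=\cA^-$ gives
\begin{equation}\label{eq.a}
w_n(\cA^-)\le(1-\eps/2)^k\,w_{n+hk}(\cB)\le(1+\eps/2)^{-k}\,w_{n+hk}(\cB).
\end{equation}

(b) We may assume that $\cA^+_n$ is non-empty. Build a $k$-list in $G\in\cA^+_n$ one term at a time. By Lemma~\ref{lem.touch}, each step offers at least
\[ (1+\eps)\alpha n-4hk\ge(1+\eps/2)\alpha n \]
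choices; in particular $n>hk$. Deleting any such list leaves a graph in $\cB$. Hence $L_k(G,\cB)\ge((1+\eps/2)\alpha n)^k$, and~\eqref{eq.count}, with $\cX=\cB$ and with $n-hk$ in place of $n$, gives
\begin{equation}\label{eq.b}
w_n(\cA^+)\le(1+\eps/2)^{-k}\,w_{n-hk}(\cB).
\end{equation}

Since $\rho_\cB=\rho$ and $n\pm hk=O(n)$, we have $w_{n\pm hk}(\cB)\le e^{o(n)}$. Taking $n$th roots in~\eqref{eq.a} or~\eqref{eq.b} therefore yields
\[ \rho/\rho(\cA^\pm)=\limsup_{n\to\infty}\,w_n(\cA^\pm)^{1/n}\le(1+\eps/2)^{-c}, \]
which says that $\rho(\cA^\pm)\ge\rho+\nu$.
\end{proof}

\section{Proofs for components}
\label{sec.comps}

Throughout this section we assume the hypotheses of Theorem~\ref{thm.comps}. There are two lemmas. The first finds the factorial moments of the component counts, and the second bounds $C(\rho)$.

Let $\cF$ consist of the graphs with all components in $\cC$, including the graph with no vertices. A \emph{placement} of a graph $F$ in $G$ is an isomorphism from $F$ onto a union of components of $G$. Let $Z_n(F)$ be the number of placements of $F$ in $R_n$.

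\begin{lemma}\label{lem.moments}
For each $F\in\cF$ we have $\E Z_n(F)\to\rho^{v(F)}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We use induction on the number of components. If there are none then $Z_n(F)=1$. Suppose that the claim holds for $F$, and let $H\in\cC$ be disjoint from $F$. Put $s=v(F)$ and $h=v(H)$, and choose any root to form $\Hb$. For $n>s+h$,
\begin{equation}\label{eq.switch}
(n-s-h)\,\E Z_n(F\cup H)
=\aut\Hb\cdot\E\big[Z_n(F)\big(\pend(R_n,\Hb)-\pend(F,\Hb)\big)\big].
\end{equation}
To see this, multiply both sides by $|\cA_n|$. The left side then counts the choices of a graph in $\cA_n$, a placement of $F\cup H$, and a vertex $x$ outside its image. The right side counts the choices of a graph in $\cA_n$, a placement of $F$, and a rooted isomorphism from $\Hb$ onto a pendant appearance outside the image of $F$. Joining $x$ to the image of the root takes the first set to the second, since $\cA$ is bridge-addable. Deleting the link edge takes the second to the first, since $H$ is bridge-deletable. These maps are mutually inverse, which proves~\eqref{eq.switch}.

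Thus $\E Z_n(F\cup H)=\E[Z_n(F)\,Y_n]$, where
\[ Y_n=\aut\Hb\cdot\frac{\pend(R_n,\Hb)-\pend(F,\Hb)}{n-s-h}\,. \]
The variables $Y_n$ are uniformly bounded, as $R_n$ has fewer than $n$ bridges. For any $\eta>0$, Corollary~\ref{cor.gc} shows that $|Y_n-\rho^h|\le\eta$ wvhp. Since $Z_n(F)\le n^s$,
\[ \big|\E Z_n(F\cup H)-\rho^h\,\E Z_n(F)\big|\le\eta\,\E Z_n(F)+n^se^{-\Omega(n)}=\eta\rho^s+o(1). \]
As $\eta$ is arbitrary, $\E Z_n(F\cup H)\to\rho^{s+h}$.
\end{proof}

Next we recall a short argument from~\cite{M12}. Let $\sep(G)$ count the ordered pairs $(u,v)$ of vertices in different components of $G$. Adding the edge $uv$ maps the triples $(G,u,v)$ with $G\in\cA_n$ injectively to graphs in $\cA_n$ with a marked oriented bridge. Hence $\E\sep(R_n)<2n$. Every vertex has at least $\frag(G)$ vertices outside its component, so
\begin{equation}\label{eq.sep}
\E\frag(R_n)\le\frac{\E\sep(R_n)}{n}
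=\sum_H v(H)\Big(1-\frac{v(H)}n\Big)\E\kappa(R_n,H)<2,
\end{equation}
where the sum is over the unlabelled connected graphs with at most $n$ vertices.

\begin{lemma}\label{lem.half}
$C(\rho)\le\frac12$.
\end{lemma}

\begin{proof}
Let $\cD\supseteq\cC$ be the class of connected graphs which can be obtained from a graph in $\cF$ by repeatedly adding an edge between two components. Let $D(x)$ be its egf, so that $T(x)=xD'(x)$ is the egf of the rooted graphs in $\cD$.

We first check that $T(\rho)$ is finite. Let $H\in\cD$ be obtained from $F\in\cF$. Given a placement of $F$ in a graph in $\cA_n$, adding the corresponding edges makes it a placement of $H$ in a graph in $\cA_n$. This map is injective, so by Lemma~\ref{lem.moments}
\[ \E\kappa(R_n,H)=\frac{\E Z_n(H)}{\aut H}\ge\frac{\E Z_n(F)}{\aut H}\to\mu(H). \]
Letting $n\to\infty$ in any finite set of terms of~\eqref{eq.sep} now shows that $T(\rho)=\sum_Hv(H)\mu(H)\le2$, where $H$ runs over the unlabelled graphs in $\cD$.

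Take an ordered pair of disjoint rooted graphs in $\cD$ and join their roots. The result is a graph in $\cD$ with a marked oriented bridge, from which the pair can be recovered. A graph on $m$ vertices has at most $2(m-1)$ oriented bridges, so
\begin{equation}\label{eq.diss}
T(x)^2\le2\big(T(x)-D(x)\big)\quad\mbox{coefficient by coefficient.}
\end{equation}
Therefore $C(\rho)\le D(\rho)\le T(\rho)-\frac12T(\rho)^2\le\frac12$.
\end{proof}

We use the method of moments in the following standard form~\cite[Theorem 6.10]{JLR}. Write $(x)_k=x(x-1)\cdots(x-k+1)$. Suppose that non-negative integer-valued random variables $X_{n,1},\dots,X_{n,t}$ satisfy $\E\prod_i(X_{n,i})_{k_i}\to\prod_i\lambda_i^{k_i}$ for all integers $k_1,\dots,k_t\ge0$. Then they converge jointly in distribution to independent Poisson variables with means $\lambda_1,\dots,\lambda_t$. As the variables are integer-valued, they also converge in total variation.

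\begin{proof}[Proof of Theorem~\ref{thm.comps}]
Since $\cC$ is non-empty, Lemma~\ref{lem.half} gives $0<C(\rho)\le\frac12$. Let $R$ be distributed as $\BP(\cC,\rho)$. Fix $s\ge1$, and let $H_1,\dots,H_t$ be the unlabelled graphs in $\cC$ with at most $s$ vertices. For a graph $G$, let $G^{(s)}$ be the unlabelled union of its components of these types.

If $F$ consists of $k_i$ copies of $H_i$ for each $i$, then
\[ Z_n(F)=\prod_i(\aut H_i)^{k_i}\,(\kappa(R_n,H_i))_{k_i}. \]
So Lemma~\ref{lem.moments} says that $\E\prod_i(\kappa(R_n,H_i))_{k_i}\to\prod_i\mu(H_i)^{k_i}$. By the method of moments, $R_n^{(s)}$ converges to $R^{(s)}$ in total variation.

If $n>2s$ and $\frag(R_n)\le s$, then $\Frag(R_n,\cC)=R_n^{(s)}$. Also $\pr(\frag(R_n)>s)<2/s$ by~\eqref{eq.sep}. Hence
\[ \limsup_{n\to\infty}\,d_{TV}\big(\Frag(R_n,\cC),R\big)\le 2/s+\pr(v(R)>s), \]
and the right side tends to $0$ as $s\to\infty$.
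\end{proof}

\section{Concluding remarks}
\label{sec.concl}

The proof of Theorem~\ref{thm.comps} gives a little more than was stated. It uses only one rooting of each graph in $\cC$. It also shows that the expected order $\rho\,C'(\rho)$ of the limit graph is at most $1$, where~\cite{M} has the bound $2$. (For classes closed under deleting bridges, the bound $1$ also follows from~\cite{M12}.) Indeed, by~\eqref{eq.diss} the series $T-\frac12T^2$ has non-negative coefficients, so it is non-decreasing on $[0,\rho]$. If $T(\rho)$ exceeded $1$, this series would equal $\frac12$ at the point where $T=1$ and be smaller at $\rho$. Thus $\rho\,C'(\rho)\le T(\rho)\le1$.

Finally, here is the example showing that $\nu$ in Theorem~\ref{thm.pend} cannot be a function of $\rho$, $\Hb$ and $\eps$ alone. Let $H$ be a single vertex, so that its pendant appearances are the leaves. Let $\eps=\frac13$, and fix $1<\gamma<e$.

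Almost all graphs on $q$ vertices have minimum degree at least $2$ and are asymmetric~\cite{ER}, so there are $2^{\Omega(q^2)}$ such unlabelled graphs. They remain asymmetric and distinct when one leaf is attached at every vertex. For each large even $n$ we may therefore select $\lfloor\gamma^n\rfloor$ asymmetric unlabelled $n$-vertex graphs with no leaves, and as many again with $n/2$ leaves. Let $\cA$ consist of all forests and all copies of the selected graphs.

The forests have radius of convergence $1/e$, and a selected graph of order $n$ has $n!$ labellings, so $\rho=\alpha=1/e$. Since $(1+\eps)\alpha<\frac12$, both $\cA^-$ and $\cA^+$ have radius of convergence at most $1/\gamma$.

Attaching or detaching at most $\delta n$ leaves turns the selected graphs of order $n$ into at most $4\gamma^n\binom{n+\lfloor\delta n\rfloor}{n}$ unlabelled graphs, each of order at least $(1-\delta)n$. At $x=1/e$, the egf of all the graphs so obtained is at most
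\[ \sum_n4\gamma^n\binom{n+\lfloor\delta n\rfloor}{n}e^{-(1-\delta)n}, \]
which is finite when $\delta=\delta(\gamma)>0$ is small enough. These graphs and the forests then form a class $\cB\supseteq\cA$ with $\rho_\cB=1/e$, so $H$ is both weakly attachable to $\cA$ and weakly detachable from $\cA$. In either part of the theorem we must have $\nu\le1/\gamma-1/e$, and this tends to $0$ as $\gamma\to e$ while $\rho$, $\Hb$ and $\eps$ stay fixed.

\begin{thebibliography}{99}

\bibitem{CP}
G.~Chapuy and G.~Perarnau. Connectivity in bridge-addable graph classes: the McDiarmid--Steger--Welsh conjecture, \emph{J. Combin. Theory Ser. B} \textbf{136} (2019), 44--71. arXiv:1504.06344.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi. Asymmetric graphs, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{14} (1963), 295--315.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}, Wiley, 2000.

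\bibitem{Kesten}
H.~Kesten. On the number of self-avoiding walks, \emph{J. Math. Phys.} \textbf{4} (1963), 960--969.

\bibitem{M09}
C.~McDiarmid. Random graphs from a minor-closed class, \emph{Combin. Probab. Comput.} \textbf{18} (2009), 583--599.

\bibitem{M12}
C.~McDiarmid. Connectivity for random graphs from a weighted bridge-addable class, \emph{Electron. J. Combin.} \textbf{19}(4) (2012), P53.

\bibitem{M13}
C.~McDiarmid. Random graphs from a weighted minor-closed class, \emph{Electron. J. Combin.} \textbf{20}(2) (2013), P52.

\bibitem{M}
C.~McDiarmid. Pendant appearances and components in random graphs from structured classes, arXiv:2108.07051, first posted 2021. Theorem numbers refer to the revised version.

\bibitem{M22}
C.~McDiarmid. Random graphs from structured classes, arXiv:2209.10476, 2022.

\bibitem{MSW05}
C.~McDiarmid, A.~Steger and D.J.A.~Welsh. Random planar graphs, \emph{J. Combin. Theory Ser. B} \textbf{93} (2005), 187--205.

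\bibitem{MSW06}
C.~McDiarmid, A.~Steger and D.J.A.~Welsh. Random graphs from planar and other addable classes, in \emph{Topics in Discrete Mathematics}, Algorithms Combin. 26, Springer, 2006, 231--246.

\bibitem{Stufler}
B.~Stufler. Gibbs partitions: the convergent case, \emph{Random Structures Algorithms} \textbf{53} (2018), 537--558.

\end{thebibliography}
\end{document}
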